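\documentclass{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Stability of the $C^*$-algebras associated with a quadratic relation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
The Toeplitz $C^*$-algebra $\mathcal{T}_\psi$ of the subproduct system with
one relation $\sum_{i,j=1}^m a_{ij}x_ix_j=0$ is studied. It is shown that
for every matrix $(a_{ij})$ of rank at least three $\mathcal{T}_\psi$ is
isomorphic to the $C^*$-algebra $\mathbf{A}_0$ of partial isometries with
\[
t_i^*t_j=\delta_{ij}(1-\delta_{i2}t_1t_1^*),\quad i,j=1,\ldots,m,
\]
and that its quotient by the compact operators is the Cuntz algebra
$\mathcal{O}_{m-1}$. This is deduced from two results. The Toeplitz algebra
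does not change along a smooth path of subproduct systems whose spin chains
are uniformly gapped. Every translation invariant spin chain whose interaction
is the projection onto a vector of Schmidt rank at least three is gapped.
\end{abstract}

\section*{Introduction}
Many $C^*$-algebras given by relations with continuous parameters turn out to
be independent of the parameters. Proskurin and Samoilenko \cite{ps} proved
this for the twisted CCR. They used polar decompositions to pass to partial
isometries whose relations contain no parameter, and recovered the original
generators as sums of convergent series. We prove a similar independence result for the Toeplitz
algebras of subproduct systems.

Let $E=\mathbb{C}^m$ and let $\psi=\sum a_{ij}e_i\otimes e_j$ be a unit vector.
Its rank is the rank of $A=(a_{ij})$. The orthogonal complement, in the full
Fock space over $E$, of the two-sided ideal generated by $\psi$ carries
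compressed creation operators $L_1,\ldots,L_m$ with $\sum a_{ij}L_iL_j=0$. They
generate the Toeplitz algebra $\mathcal{T}_\psi$, and
$\mathcal{O}_\psi=\mathcal{T}_\psi/\mathbb{K}$ is the Cuntz--Pimsner algebra
of Viselter \cite{vis}. These systems were singled out by Shalit and Solel
\cite{ss}. The non-selfadjoint algebra generated by the $L_i$ determines $\psi$
up to a scalar and a unitary change of variables \cite{drs}. The problem is to
identify the $C^*$-algebras. They have been studied mainly for
\begin{itemize}
\item monomials, by Kakariadis and Shalit \cite{ks},
\end{itemize}
and
\begin{itemize}
\item Temperley--Lieb vectors, for which $A\bar A$ is a multiple of a unitary,
by Arici and Kaad \cite{ak} and by Habbestad and Neshveyev \cite{hn}.
\end{itemize}
In the second case quantum group symmetry yields relations, nuclearity and
$K$-theory. See also \cite{ag} for free products of such systems. These vectors
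form a nowhere dense set. For a general $\psi$, to our knowledge, not even
nuclearity of $\mathcal{T}_\psi$ was known.

The same spaces are the ground state spaces of the spin chain
$H_n=\sum_{k<n}p_k$, where $p_k$ projects onto $\psi$ at the sites $k,k+1$.
Bravyi and Gosset \cite{bg} determined when this chain is gapped for $m=2$, and
asked what happens for $m\ge3$. Lemm \cite{lemm} showed that a random chain is
gapped with positive probability.

In Sec.~1 we prove a stability theorem for subproduct systems with any number
of relations. In Sec.~2 we prove that the chain is gapped for every $\psi$ of
rank at least three, in particular for almost every $\psi$ when $m\ge 3$. In
Sec.~3 we conclude that $\mathcal{T}_\psi\simeq\mathbf{A}_0$ for all such
$\psi$. For $m=2$ the algebra $\mathbf{A}_0$ is the one which appears in
\cite{ps} for two generators.

\begin{remark}
The bound on the rank cannot be lowered. The antisymmetric vector for $m=2$
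gives the gapless Heisenberg ferromagnet, and $\mathcal{O}_\psi=C(S^3)$ by
\cite{arv}, which is not a quotient of $\mathbf{A}_0$. We do not classify the
algebras of vectors of rank at most two.
\end{remark}

Let us fix the notation. Inner products are linear in the first argument. A
\emph{subproduct system} is a sequence of projections $P_n$ on $E^{\otimes n}$
with $P_0=1$ and $P_{k+l}\le P_k\otimes P_l$. Put $F_n=P_nE^{\otimes n}$,
$F=\bigoplus F_n$ and $P=\bigoplus P_n$. For an interval $I$ of sites, $P_I$
denotes $P_{|I|}$ acting at these sites, and $P_\emptyset=1$. Thus
$P_JP_I=P_I$ for $J\subset I$.

Let $\ell_i\xi=e_i\otimes\xi$ on $\bigoplus E^{\otimes n}$, and let
$\mathcal{E}=C^*(\ell_1,\ldots,\ell_m)$ be the Cuntz--Toeplitz algebra. It
contains the compact operators. For $y\colon E^{\otimes a}\to E^{\otimes b}$
let $\widehat y$ act as $y\otimes1$ on $E^{\otimes n}$ for $n\ge a$, and as $0$
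for $n<a$. These operators span the same space as the monomials
$\ell_\mu\ell_\nu^*$, which is dense in $\mathcal{E}$. We have
$P\ell_iP=P\ell_i$. The Toeplitz algebra $\mathcal{T}\subset B(F)$ is the unital
$C^*$-algebra generated by $L_i=P\ell_i|_F$.

\section{Stability of the Toeplitz algebra.}
We call a subproduct system \emph{clustering}, with constants $C$ and
$0<\varrho<1$, if for all intersecting intervals
\begin{equation}\label{cl}
\Vert P_IP_J-P_{I\cup J}\Vert\le C\varrho^{|I\cap J|}.
\end{equation}
First we show that such systems allow Wick ordering.

\begin{proposition}\label{wick}
For a clustering system, $\mathcal{T}$ is the norm closure of $P\mathcal{E}P$.
\end{proposition}
\begin{proof}
Denote this closure by $\mathcal{W}$. Since
$P\ell_\mu\ell_\nu^*P=L_\mu L_\nu^*$, we have
$1\in\mathcal{W}\subset\mathcal{T}$ and $L_i\mathcal{W}\subset\mathcal{W}$.
Also $\mathcal{W}$ contains the compact operators on $F$. It suffices to prove
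$L_i^*\mathcal{W}\subset\mathcal{W}$.

Take $y\colon E^{\otimes a}\to E^{\otimes b}$ and $k>b$. For $n\ge k$ the part
of the range of $\widehat yP$ in $E^{\otimes n}$ is fixed by $P_{[b+1,n]}$. By
(\ref{cl}), $P_n$ and $P_{[1,k]}$ differ on it by at most $C\varrho^{k-b}$.
Hence
\[
L_i^*P\widehat yP=P\ell_i^*P\widehat yP
\]
lies within $C\varrho^{k-b}\Vert y\Vert$ of a finite rank perturbation of
$P\ell_i^*\widehat{P_k}\widehat yP\in\mathcal{W}$. Let $k\to\infty$.
\end{proof}

Now let $P_n(t)$, $t\in[0,1]$, be subproduct systems which are clustering with
common constants. Assume that each $P_n(t)$ is continuously differentiable. The
next lemma is a version of the quasi-adiabatic continuation of Hastings and Wen
\cite{hw}, see also \cite{bmns}. We derive it directly from (\ref{cl}).

\begin{lemma}\label{gen}
There are skew-adjoint operators $h_j(t)$ on $E^{\otimes j}$, continuous in
$t$, such that $\sup_t\Vert h_j(t)\Vert$ decays exponentially in $j$ and
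\[
\dot P_n=[K_n,P_n],\qquad K_n=\sum_{I\subset[1,n]}h_I .
\]
Here the sum is over nonempty intervals, and $h_I$ is $h_{|I|}$ acting at the
sites of $I$.
\end{lemma}
\begin{proof}
Put $Z_I=\dot P_IP_I$. Then $P_IZ_I=0$ and $\dot P_I=Z_I+Z_I^*$.
Differentiating $P_JP_I=P_I$ we get
\begin{equation}\label{z1}
(1-P_J)Z_I=Z_JP_I,\quad J\subset I.
\end{equation}
Operators at disjoint sites commute. So for disjoint intervals $J,J'\subset I$
\begin{equation}\label{z2}
(1-P_J)(1-P_{J'})Z_I=Z_{J'}(1-P_J)P_I=0.
\end{equation}

Let $I=[1,n]$ and $z_n=\sup_t\Vert Z_I\Vert$. Let $J$ and $J'$ be the initial
and the final subintervals of length $\lceil 2n/3\rceil$. For large $n$,
(\ref{cl}) gives $\Vert P_JP_{J'}Z_I\Vert\le\frac12\Vert Z_I\Vert$. Since
$1-P_JP_{J'}=(1-P_J)+P_J(1-P_{J'})$, (\ref{z1}) yields
$z_n\le4z_{\lceil 2n/3\rceil}$. Thus $z_n$ grows at most polynomially.

Let $I'$ and $I''$ be $I$ without its last and without its first site
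respectively, and $I^\circ=I'\cap I''$. Define
\[
k_I=(Z_I-Z_{I'}-Z_{I''}+Z_{I^\circ})P_I,\qquad h_I=k_I-k_I^*.
\]
By (\ref{z1}) and $P_IZ_I=0$,
\[
k_I=GZ_I,\qquad G=P_{I'}+P_{I''}-P_{I^\circ}-P_I .
\]
In particular $P_Ik_I=0$, and so $k_J^*P_I=0$ for $J\subset I$. The sum
$\sum_{J\subset I}k_JP_I$ telescopes to $Z_I$. Hence $K_nP_n=Z_I$ and
$[K_n,P_n]=Z_I+Z_I^*=\dot P_n$.

To estimate $k_I$, let $n\ge4$ and split $I$ into a left half $J$ and a right
half $J'$, each of length at least $\lfloor n/2\rfloor$. Then
\[
GP_J=(P_{I''}P_J-P_I)-(P_{I^\circ}P_J-P_{I'})
\]
has norm at most $2C\varrho^{\lfloor n/2\rfloor-1}$. By symmetry the same holds
for $GP_{J'}$. By (\ref{z2}), $Z_I=P_JZ_I+P_{J'}(1-P_J)Z_I$. Therefore
$\Vert k_I\Vert\le4C\varrho^{\lfloor n/2\rfloor-1}z_n$.
\end{proof}

Let $U_n(t,s)$ be the unitary solution of $\partial_tU_n=K_n(t)U_n$ with
$U_n(s,s)=1$. Put $U(t,s)=\bigoplus U_n(t,s)$. By Lemma~\ref{gen},
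\begin{equation}\label{up}
U(t,s)P(s)U(t,s)^*=P(t).
\end{equation}
We now recover the transformed generators as sums of series. The commutator
estimate is the usual one for spin systems, cf.\ \cite[Sec.~6.2.1]{br}.

\begin{lemma}\label{ser}
$U(t,s)\mathcal{E}U(t,s)^*=\mathcal{E}$.
\end{lemma}
\begin{proof}
Put $\kappa_j=\sup_t\Vert h_j(t)\Vert$, and choose $\lambda>0$ with
$\kappa=\sum_j\kappa_je^{\lambda j}<\infty$. Say that $x$ has length $a$ if
$x=\widehat y$ with $y\colon E^{\otimes(a-1)}\to E^{\otimes a}$. The generators
$\ell_i$ have length one.

Let $h_{c,j}=(1^{\otimes(c-1)}\otimes h_j)^{\wedge}\in\mathcal{E}$. On each
$E^{\otimes n}$ we have $K_n=\sum_{c,j\ge1}h_{c,j}$. If $x$ has length $a$, then
$h_{c+1,j}x=xh_{c,j}$ for $c\ge a$. So the commutator of $\bigoplus K_n(t)$
with $x$ is
\[
\delta_t(x)=\sum_{j\ge1}\Bigl(\sum_{c\le a}h_{c,j}x-\sum_{c<a}xh_{c,j}\Bigr).
\]
For each $j$ there are at most $2a$ terms. They have length at most $a+j$ and
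norm at most $\kappa_j\Vert x\Vert$. Using $u^k\le k!\lambda^{-k}e^{\lambda u}$
for $u\ge0$, we see that $\delta_{t_1}\cdots\delta_{t_k}(\ell_i)$ is an
absolutely convergent series in $\mathcal{E}$, with the sum of norms at most
\[
\sum_{j_1,\ldots,j_k}2^k(1+j_1+\cdots+j_k)^k\kappa_{j_1}\cdots\kappa_{j_k}
\le e^\lambda k!\,(2\kappa/\lambda)^k .
\]
On each $E^{\otimes n}$ we have the Dyson expansion
\[
U(t,s)\ell_iU(t,s)^*=\sum_{k=0}^\infty\int_s^t\!dt_1\cdots
\int_s^{t_{k-1}}\!dt_k\;\delta_{t_1}\cdots\delta_{t_k}(\ell_i).
\]
For $|t-s|<\lambda/2\kappa$ it is dominated by a geometric series and converges
in $\mathcal{E}$. Thus $U(t,s)\mathcal{E}U(t,s)^*\subset\mathcal{E}$.
Interchanging $s$ and $t$ gives equality. The general case follows by
subdividing the interval.
\end{proof}

Proposition~\ref{wick}, Lemma~\ref{ser} and (\ref{up}) together give the
following result.

\begin{theorem}\label{stab}
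Let $P_n(t)$, $t\in[0,1]$, be a continuously differentiable path of subproduct
systems which are clustering with common constants. Then there is a grading
preserving unitary $U\colon F(0)\to F(1)$ with
$U\mathcal{T}(0)U^*=\mathcal{T}(1)$.
\end{theorem}

We relate clustering to the spectral gap. Let $p$ be a projection on
$E\otimes E$, let $p_k$ be its copy at the sites $k,k+1$, and let
$F_n=\ker H_n$, where $H_n=\sum_{k<n}p_k$. The equivalence of (a) and (c) below
is known, see \cite{fnw,kl}. Condition (b) is the one we shall verify. We use
the following fact \cite[Lemma 6.3]{fnw}: for projections $Q,Q'$,
\begin{equation}\label{ang}
QQ'+Q'Q\ge-\Vert QQ'-Q\wedge Q'\Vert\,(Q+Q'),
\end{equation}
and the norm here does not change when $Q,Q'$ are replaced by $1-Q,1-Q'$.

\begin{proposition}\label{glue}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] For some $\gamma\in(0,1)$ we have $H_n\ge\gamma(1-P_n)$ for all $n$.
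\item[(b)] For some $\gamma\in(0,1)$ we have
$\Vert p_k\xi\Vert^2\ge\gamma\Vert(1-P_{k+l})\xi\Vert^2$ for all $k,l\ge1$ and
$\xi\in F_k\otimes F_l$.
\item[(c)] The system is clustering.
\end{itemize}
Moreover, (a) implies (b) with the same $\gamma$, and (b) implies (c) with
$C=1$ and $\varrho=\sqrt{1-\gamma}$.
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). For $\xi\in F_k\otimes F_l$ we have $H_{k+l}\xi=p_k\xi$.

(b)$\Rightarrow$(c). It suffices to treat $I=[1,b]$ and $J=[a,n]$ with
$a\le b<n$. Let $\xi=P_I\xi$, $y_k=P_{[k,n]}\xi$ and
$d_k=\Vert y_k-P_n\xi\Vert^2$. For $k\le b$ we have
$y_{k+1}\in F_k\otimes F_{n-k}$, $y_k=P_{[k,n]}y_{k+1}$ and $p_ky_k=0$. Hence
\[
d_{k+1}-d_k=\Vert y_{k+1}-y_k\Vert^2\ge\Vert p_ky_{k+1}\Vert^2
\ge\gamma d_{k+1}.
\]
So $d_a\le(1-\gamma)^{b-a+1}\Vert\xi\Vert^2$, which is (\ref{cl}).

(c)$\Rightarrow$(a). Choose $b$ with $C\varrho^b\le\frac14$. For $n\ge2b$ cut
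$[1,n]$ into consecutive intervals $I_i$ with $b\le|I_i|<2b$. Put
$Q_i=1-P_{I_i\cup I_{i+1}}$ and $Q=\sum Q_i$. Non-adjacent $Q_i$ commute, so
(\ref{ang}) gives $Q^2\ge\frac12Q$. As $\ker Q=F_n$, we get
$Q\ge\frac12(1-P_n)$. Finally $\gamma_0Q\le2H_n$, where $\gamma_0>0$ is a lower
bound for the nonzero eigenvalues of $H_k$, $k\le4b$.
\end{proof}

\section{One quadratic relation.}
Let $p$ be the projection onto a unit vector $\psi$ of rank at least two. Then
$\sum|a_{ij}|^2=1$ and $\Vert A\Vert<1$. Put
\[
M_i=\sum_ja_{ij}L_j,\qquad M\eta=\sum_ie_i\otimes M_i\eta,\qquad
\Gamma=M^*M=\sum_iM_i^*M_i .
\]
The vector $M\eta$ is the projection of $\psi\otimes\eta$ onto $E\otimes F$.
Therefore
\begin{equation}\label{rec}
F_{n+1}=(E\otimes F_n)\ominus MF_{n-1},\quad n\ge1.
\end{equation}
Let $M=V\Gamma^{1/2}$ be the polar decomposition, with
$V\eta=\sum e_i\otimes V_i\eta$. By (\ref{rec}), $P_{n+1}=1-VV^*$ on
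$E\otimes F_n$. This gives relations which contain no coefficients:
\begin{equation}\label{rel}
L_i^*L_j=\delta_{ij}1-V_iV_j^* .
\end{equation}
We shall study the operator $\Theta=\sum_iV_iV_i^*$ and the quadratic form
\[
B(\zeta)=\sum_{i,j}\langle L_i\zeta_j,L_j\zeta_i\rangle,\quad
\zeta=(\zeta_1,\ldots,\zeta_m).
\]
This is the form of the operator matrix $Y$ with entries $Y_{ij}=L_j^*L_i$.
Substituting (\ref{rel}) and expanding the squares, we obtain
\begin{align}
B(\zeta)&=\sum_i\langle(1-\Theta)\zeta_i,\zeta_i\rangle+
\sum_{i<j}\Vert V_i^*\zeta_j-V_j^*\zeta_i\Vert^2,\label{id1}\\
\langle\Gamma\xi,\xi\rangle&=\Vert\xi\Vert^2-
\sum_k\Bigl\Vert\sum_ja_{kj}V_j^*\xi\Bigr\Vert^2
\ge\Vert\xi\Vert^2-\Vert A\Vert^2\langle\Theta\xi,\xi\rangle.\label{id2}
\end{align}

The next identity is an operator form of the fact that positivity of the
partial transpose implies the reduction criterion \cite{hh}.

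\begin{lemma}\label{red}
Let $\xi\in F_{n+1}$ and suppose that $\Gamma$ is invertible on $F_n$. Put
$\eta_k=\Gamma^{-1}M_k^*\xi$ and
$\zeta^{kl}_i=\bar a_{ki}\eta_l-\bar a_{li}\eta_k$. Then
\begin{equation}\label{id3}
\langle(\Theta-\Theta^2)\xi,\xi\rangle=\sum_{k<l}B(\zeta^{kl}).
\end{equation}
\end{lemma}
\begin{proof}
From the definition of $B$ and of $M_k$,
\[
B(\zeta^{kl})=\Vert M_k\eta_l\Vert^2+\Vert M_l\eta_k\Vert^2-
2\,\mathrm{Re}\,\langle M_k\eta_k,M_l\eta_l\rangle .
\]
The sum over $k<l$ equals
$\sum_l\langle\Gamma\eta_l,\eta_l\rangle-\Vert\sum_kM_k\eta_k\Vert^2$. Since
$V_k=M_k\Gamma^{-1/2}$, the first term is $\langle\Theta\xi,\xi\rangle$, and
$\sum_kM_k\eta_k=\Theta\xi$.
\end{proof}

For $m=2$ the bound on $\Theta$ in the following proposition is the
monotonicity under the partial trace found by Bravyi and Gosset \cite{bg}.

\begin{proposition}\label{weak}
We have $\Theta\le1$ and $\Gamma\ge1-\Vert A\Vert^2>0$. In particular
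$V_i=M_i\Gamma^{-1/2}\in\mathcal{T}_\psi$, and
\begin{equation}\label{dim}
\dim F_{n+1}=m\dim F_n-\dim F_{n-1}.
\end{equation}
\end{proposition}
\begin{proof}
The operators $\Theta$ and $\Gamma$ preserve each $F_n$, and $\Theta=0$ on
$F_0$. Suppose that $\Theta\le1$ on $F_n$. Then $\Gamma\ge1-\Vert A\Vert^2$ on
$F_n$ by (\ref{id2}), and $B\ge0$ on $m$-tuples from $F_n$ by (\ref{id1}). By
(\ref{id3}), $\Theta^2\le\Theta$ on $F_{n+1}$, so $\Theta\le1$ there. Formula
(\ref{dim}) follows from (\ref{rec}), because $M$ is injective.
\end{proof}

The identities (\ref{id1}) and (\ref{id3}) use only (\ref{rel}) and the
invertibility of $\Gamma$. Hence they hold for all vectors in any
representation of these relations.

\begin{lemma}\label{noeig}
Let $A$ have rank $r\ge3$. Let $L_i$ be bounded operators on a Hilbert space
such that $\Gamma$ is invertible, (\ref{rel}) holds with
$V_i=M_i\Gamma^{-1/2}$, and $\Theta\le1$. Then $1$ is not an eigenvalue of
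$\Theta$.
\end{lemma}
\begin{proof}
Let $\Theta\xi=\xi$, and let $W\subset\mathbb{C}^m$ be the row space of $A$.
Write $u\cdot w=\sum u_iw_i$ and $M(u)=\sum u_iM_i$. For $w\in W$ put
\[
\eta(w)=\Gamma^{-1}\sum_j\bar w_jL_j^*\xi .
\]
On the rows of $A$ this antilinear map takes the values $\eta_k$ of
Lemma~\ref{red}.

The form $B$ is positive, and by (\ref{id3}) it vanishes on all $\zeta^{kl}$.
So it vanishes on their linear span, which contains the tuples
\[
\zeta_i=\bar w_i\eta(w')-\bar w'_i\eta(w),\quad w,w'\in W.
\]
For such a tuple put
$\zeta_u=\sum\bar u_i\zeta_i=\overline{u\cdot w}\,\eta(w')-
\overline{u\cdot w'}\,\eta(w)$. By (\ref{id1}), for all $u,u'\in\mathbb{C}^m$,
\begin{equation}\label{sym}
\Theta\zeta_u=\zeta_u,\qquad M(u)^*\zeta_{u'}=M(u')^*\zeta_u .
\end{equation}

Fix a nonzero $w\in W$ and a vector $u$ with $u\cdot w=0$. As $r\ge3$, there is
$w'\in W$, not proportional to $w$, with $u\cdot w'=0$. Choose $u'$ with
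$u'\cdot w=0$ and $u'\cdot w'=-1$. Then $\zeta_u=0$ and $\zeta_{u'}=\eta(w)$,
so (\ref{sym}) gives
\[
\Theta\eta(w)=\eta(w),\qquad M(u)^*\eta(w)=0 .
\]
Thus $M_i^*\eta(w)=\bar w_i\,\omega(w)$ for some vector $\omega(w)$. The left
side is antilinear in $w$. Comparing independent vectors $w,w'$ with their sum,
we see that $\omega(w)=\omega$ does not depend on $w$.

For a unit vector $w\in W$ we now have
\begin{align*}
\eta(w)&=\Theta\eta(w)=M(\bar w)\Gamma^{-1}\omega,\\
\Vert\eta(w)\Vert^2&=\langle\Theta\eta(w),\eta(w)\rangle
=\Vert\Gamma^{-1/2}\omega\Vert^2 .
\end{align*}
Summing over an orthonormal basis of $W$,
\[
r\Vert\Gamma^{-1/2}\omega\Vert^2=\sum_w\Vert M(\bar w)\Gamma^{-1}\omega\Vert^2
\le\sum_i\Vert M_i\Gamma^{-1}\omega\Vert^2=\Vert\Gamma^{-1/2}\omega\Vert^2 .
\]
Hence $\omega=0$. Then all $\eta_k$ vanish, and
$\xi=\Theta\xi=\sum M_k\eta_k=0$.
\end{proof}

\begin{proposition}\label{strict}
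Let $X$ be a compact set of unit vectors of rank at least three. There is
$c\in(0,1)$ such that $\Theta\le1-c$ and $Y\ge c$ for all $\psi\in X$.
\end{proposition}
\begin{proof}
Consider the unital $C^*$-subalgebra of $\prod_{\psi\in X}\mathcal{T}_\psi$
generated by the families $L_i$ and by the central elements $a_{ij}$. By
Proposition~\ref{weak} and compactness, $\Gamma$ is invertible in it. So it
contains $V_i$ and $\Theta$, the relations (\ref{rel}) hold, and
$0\le\Theta\le1$.

If $\Vert\Theta\Vert=1$, some pure state takes the value $1$ on $\Theta$. Its
cyclic vector is then fixed by $\Theta$. In the corresponding irreducible
representation the $a_{ij}$ are scalars, and they are the coordinates of a
point of $X$. This contradicts Lemma~\ref{noeig}. The bound for $Y$ follows
from (\ref{id1}).
\end{proof}

We can now prove the existence of the gap.

\begin{theorem}\label{gap}
If $\psi$ has rank at least three, the chain $H_n=\sum_{k<n}p_k$ has a spectral
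gap bounded below independently of $n$. Condition (b) of
Proposition~\ref{glue} holds with a common $\gamma$ on every compact set of
such vectors.
\end{theorem}
\begin{proof}
Let $R_i\xi=P(\xi\otimes e_i)$ be the right creation operators, and let $Y'$ be
the matrix with entries $Y'_{ij}=R_j^*R_i$. Reversing the order of the tensor
factors turns the $R_i$ into the left creation operators for the transposed
matrix $A^T$. So Proposition~\ref{strict} gives $c\in(0,1)$, common for the
compact set, with $Y\ge c$ and $Y'\ge c$.

Consider
\[
D=\sum_{i,j}a_{ij}R_i\otimes L_j\colon F_{k-1}\otimes F_{l-1}\to F_k\otimes F_l,
\]
so that $D(\alpha\otimes\beta)=(P_k\otimes P_l)(\alpha\otimes\psi\otimes\beta)$.
Its adjoint is the contraction with $\psi$ at the sites $k,k+1$. Thus
$\Vert D^*\xi\Vert=\Vert p_k\xi\Vert$ and $\ker D^*=F_{k+l}$. Further,
\[
D^*D=\sum_{i,j,i',j'}a_{ij}\bar a_{i'j'}\,Y'_{ii'}\otimes Y_{jj'} .
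\]
This is the compression of $Y'\otimes Y$ by the isometry
$\chi\mapsto(\bar a_{ij}\chi)_{i,j}$. Hence $D^*D\ge c^2$, and so
$DD^*\ge c^2$ on the orthogonal complement of $\ker D^*$. This is (b) with
$\gamma=c^2$, and Proposition~\ref{glue} gives the gap.
\end{proof}

\section{Fock representation.}
Let $\mathbf{A}_0$ be the universal unital $C^*$-algebra generated by
$t_1,\ldots,t_m$ with
\begin{equation}\label{pis}
t_i^*t_j=\delta_{ij}(1-\delta_{i2}t_1t_1^*).
\end{equation}
For $\psi_0=e_2\otimes e_1$ the space $F$ has an orthonormal basis of words in
which the letter $2$ is never followed immediately by $1$. The operators $L_i$
satisfy (\ref{pis}). We call $t_i\mapsto L_i$ the Fock representation of
$\mathbf{A}_0$. The next statement is a standard application of graph algebra
theory, for which we refer to \cite{rae}.

\begin{proposition}\label{graph}
The algebra $\mathbf{A}_0$ is the $C^*$-algebra of a finite graph, and its Fock
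representation is faithful. We have $K_0(\mathbf{A}_0)=\mathbb{Z}[1]$ and
$K_1(\mathbf{A}_0)=0$. If $m\ge3$, then
$\mathcal{O}_{\psi_0}\simeq\mathcal{O}_{m-1}$.
\end{proposition}
\begin{proof}
The $t_i$ are partial isometries with orthogonal ranges, and $t_2t_1=0$. Put
$q_i=t_it_i^*$ and $q_0=1-\sum_{i\ge1}q_i$. Put $s_{ij}=t_iq_j$ for
$1\le i\le m$, $0\le j\le m$, $(i,j)\ne(2,1)$. Then
\[
s_{ij}^*s_{ij}=q_j,\qquad q_i=\sum_js_{ij}s_{ij}^*,\qquad t_i=\sum_js_{ij}.
\]
So we have a Cuntz--Krieger family for the graph with vertices $0,\ldots,m$ and
these edges $i\to j$. Conversely, for any such family the last formula defines
elements satisfying (\ref{pis}). Every cycle has an exit to the sink $0$, and
all $q_j$ are nonzero in the Fock representation. The Cuntz--Krieger uniqueness
theorem gives faithfulness.

The defining relations of the $K_0$-group of the graph reduce to
\[
[q_2]=0,\qquad[q_i]=[1]\quad(i\ne0,2),\qquad[q_0]=(2-m)[1],
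\]
and they are independent. This gives the $K$-groups of $\mathbf{A}_0$. The
vacuum projection $q_0$ generates the compact operators. For $m\ge3$ the
quotient is a simple Cuntz--Krieger algebra whose $K_0$-group is
$\mathbb{Z}/(m-2)$, generated by $[1]$. Simple Cuntz--Krieger algebras are
classified by $(K_0,[1])$, see \cite{ror}. Hence the quotient is
$\mathcal{O}_{m-1}$.
\end{proof}

It remains to join an arbitrary relation to the monomial one.

\begin{theorem}\label{main}
Let $\psi\in\mathbb{C}^m\otimes\mathbb{C}^m$ be a unit vector of rank at least
three. There is a grading preserving unitary $U$ with
$U\mathcal{T}_{\psi_0}U^*=\mathcal{T}_\psi$. Thus $\mathcal{T}_\psi$ is
generated by partial isometries of degree one satisfying (\ref{pis}), and
$\mathcal{T}_\psi\simeq\mathbf{A}_0$ equivariantly for the gauge action.
\end{theorem}
\begin{proof}
Some $3\times3$ minor of $(1-z)\psi_0+z\psi$ is a nonzero polynomial in
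$z\in\mathbb{C}$. Choose a smooth path $z(t)$ from $0$ to $1$ which avoids its
zeros for $t>0$, and normalize. We obtain a smooth path of unit vectors
$\psi_t$ from $\psi_0$ to $\psi$, of rank at least three for $t>0$.

Formula (\ref{dim}) holds for $t>0$. It also holds for $t=0$, where
$\Gamma=L_1^*L_1=1$. So $\dim\ker H_n(t)$ is constant, and $P_n(t)$ is smooth.

For $\psi_0$ we have $p_1p_2=0$. Choose $\varepsilon>0$ such that
$\Vert p_1p_2\Vert\le\frac14$ for $t\le\varepsilon$. For these $t$ we have
$p_1\wedge p_2=0$, and (\ref{ang}) gives $H_n^2\ge\frac12H_n$. This is
condition (a) of Proposition~\ref{glue} with $\gamma=\frac12$. On
$[\varepsilon,1]$ condition (b) holds uniformly by Theorem~\ref{gap}. Hence the
whole path is clustering with common constants. Now apply Theorem~\ref{stab}
and Proposition~\ref{graph}.
\end{proof}

\begin{corollary}
For every $\psi$ of rank at least three,
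$\mathcal{O}_\psi\simeq\mathcal{O}_{m-1}$, the algebra $\mathcal{T}_\psi$ is
nuclear, and the inclusion $\mathbb{C}\subset\mathcal{T}_\psi$ is a
$KK$-equivalence. Two such Toeplitz algebras are isomorphic if and only if they
have the same number $m$ of variables.
\end{corollary}
\begin{proof}
The unitary $U$ preserves the compact operators, which gives the first claim.
Graph algebras are nuclear and satisfy the universal coefficient theorem, so
the next two claims follow from Proposition~\ref{graph}. The compact operators
form the least nonzero ideal of $\mathcal{T}_\psi$, and the $K_0$-group of the
quotient determines $m$.
\end{proof}

\end{document}
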